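\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\textbf{opt}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\expt}[1]{\mathbb{E}\left[#1\right]}

\begin{document}
\title{A short proof of the constant-factor approximation\\
for two-sided sequential assortment planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a two-sided sequential matching market, a platform shows each customer a menu of suppliers, each customer sends at most one request, and each supplier accepts at most one of the requests she receives. Ashlagi, Krishnaswamy, Makhijani, Saban and Shiragur proved that menus whose expected number of matches is within a constant factor of the optimum can be found in polynomial time. We give a one-page proof of their theorem. Our algorithm discards the suppliers whose outside option is above a cutoff. It shows each remaining supplier to one customer after another, until her expected number of requests reaches a quota. Trying every cutoff yields at least $1/6$ of the optimum. The algorithm is deterministic and calls no optimization subroutine, and the only outside fact used in its analysis is Jensen's inequality.

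\section{Introduction}
\label{sec:introduction}

Platforms for freelancing, lodging and dating decide whom their users see, but leave it to the users to agree on a match. A request made on such a platform can be wasted in two ways. It may go to a supplier who is so selective that she is unlikely to accept anyone, or to a supplier who already has plenty of other requests. Removing such suppliers from the menus has a cost too, since customers who see few options tend to leave.

\citet{ashlagi2019} modeled this tension by the \emph{two-sided sequential assortment problem}. They showed that the problem is strongly NP-hard, and their main theorem is that it has a polynomial-time constant-factor approximation. Their proof treats suppliers with low and high scores by different algorithms. The first buckets the suppliers and rounds a linear program, and the second rounds a concave program. Each is analyzed with Chernoff bounds, and a further argument combines the two.

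This paper proves the same theorem, for the same model, by answering each kind of waste with one rule. A \emph{cutoff} removes the most selective suppliers. A \emph{quota} removes a supplier from the menus once she expects enough requests. Every customer is shown all the suppliers that these two rules leave. The analysis rests on a simple alternative. If few customers leave the platform, then many requests go to suppliers below the cutoff. If many leave, then the menus are uncrowded, and every supplier below the cutoff gets a good share of the requests she could use. One chain of inequalities covers both possibilities.

Our contribution is the simplicity of the algorithm and of its proof. The resulting ratio, $1/6$, is well above the original one but below the best known, and several of the papers discussed next treat more general models.

The model is recalled in Section~\ref{sec:model}. Section~\ref{sec:results} states the theorem and explains the idea, Section~\ref{sec:proof} contains the entire proof, and Section~\ref{sec:conclusion} lists open questions.

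\subsection{Related literature}

Two lines of work are relevant. The first gives other proofs of the theorem, as a special case of more general results. \citet{torrico2020}, who put the original constant at roughly $10^{-5}$, obtain $1-1/e$ by a continuous greedy algorithm, and $1/4$ by sampling from the solution of a concave program. They also obtain $1/2$ by a discrete greedy algorithm, whose online and adaptive counterparts are analyzed by \citet{aouad2023} and \citet{housni2024}. For pair-dependent rewards, \citet{nissim2024} obtain $1/4$ by greedy submodular maximization in a proxy model and $1/2$ from a linear program. \citet{housni2026} obtain $1/2$, even with cardinality constraints, by combining a linear program with a threshold policy.

Among these, the discrete greedy algorithm is the simplest route we know. It simulates the choices of the earlier customers, computes the marginal value of a further request to each supplier, and solves a single-customer assortment problem with these values to find the next menu. Its guarantee holds in expectation over the simulation and relies on submodularity. Our proof needs none of these steps. A menu is found by comparing two numbers per supplier, and the analysis looks only at the final expected numbers of requests.

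The second line of work supplies ideas that we borrow. Threshold rules whose value is split into a price and a surplus come from prophet inequalities \citep{samuelcahn1984}, and setting the price at half of the optimum follows \citet{kleinberg2012}. \citet{goyal2023} brought this argument to multinomial logit choice, and it is also the basis of the threshold policy of \citet{housni2026}. We apply it once, to the pooled requests of all customers, and this takes the place of the linear program or greedy procedure that would otherwise produce the menus. Trying all cutoffs is the revenue-ordered search of \citet{talluri2004}, although we do not use their optimality theorem. Withdrawing an item when its expected demand reaches a limit resembles the fluid processes of dynamic assortment optimization (see, e.g., \citealp{sun2024}), and \citet{ashlagi2019} already limit the number of menus in which a supplier appears. Finally, estimates like Lemma~\ref{lem:match} are standard in this area (compare \citealp{torrico2020}), and we claim no novelty for it. We have not found the cutoff-and-quota algorithm, or its analysis, in earlier work.

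\section{Model}
\label{sec:model}

We use the model of \citet{ashlagi2019} without any additional assumption.

\paragraph{Problem setup.}
There are $m\geq 1$ customers and a set $\cN=\{1,\dots,n\}$ of $n\geq 1$ suppliers. Supplier $j$ has a score $v_j\geq 0$ and an outside option score $q_j\geq 0$. The platform gives each customer $i$ a menu $M_i\subseteq\cN$. The customers then choose independently. A customer with menu $M$ takes the outside option, denoted by $0$, or sends a request to supplier $j$, with respective probabilities
\begin{equation}\label{eq:mnl}
p_0(M)=\frac{1}{1+\sum_{k\in M}v_k},
\qquad
p_j(M)=\begin{cases} v_j\,p_0(M) & \text{if } j\in M,\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
If supplier $j$ receives $x\geq 1$ requests, she accepts each particular one with probability $1/(x+q_j)$, and accepts none with the remaining probability. She accepts at most one request, and an accepted request is a match.

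\begin{definition}[Two-sided sequential assortment problem]
Given $m$ and the scores $(v_j,q_j)_{j\in\cN}$, find a menu profile $(M_1,\dots,M_m)$ with the largest expected number of matches. This largest value is denoted by $\opt$.
\end{definition}

\section{Overview of results}
\label{sec:results}

We prove the main theorem of \citet{ashlagi2019} in the following explicit form.

\begin{theorem}[General case]\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance of the two-sided sequential assortment problem, returns a menu profile with at least $\opt/6$ expected matches. It uses $O(mn^2)$ arithmetic operations.
\end{theorem}

\paragraph{The quota.}
Let $c_j=1+q_j\geq 1$, and call this number the \emph{quota} of supplier $j$. A lone request to $j$ is accepted with probability $1/c_j$. Lemma~\ref{lem:match} shows that, up to a constant factor, every request to $j$ is worth $1/c_j$ as long as her expected number of requests stays below $2c_j$. We therefore stop showing her once that number reaches $c_j$. A customer adds at most $1\leq c_j$ to it, however large $v_j$ is, so suppliers with high scores need no separate treatment.

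\paragraph{The cutoff.}
It remains to make the total worth of the requests large. Lemma~\ref{lem:cutoff} shows that it suffices to keep the suppliers for whom a request is worth at least $\opt/(2m)$. The algorithm does not know $\opt$, but there are at most $n$ possibilities for this set, and it tries them all.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Preliminaries}

Given a menu profile, let $y_j$ be the probability that supplier $j$ is matched, so that the expected number of matches is $\sum_{j\in\cN} y_j$. For $j\in\cN\cup\{0\}$, let $d_j=\sum_{i=1}^m p_j(M_i)$ be the expected number of customers who choose $j$. Note that $d_0+\sum_{j\in\cN}d_j=m$.

\begin{lemma}\label{lem:match}
For every menu profile and every supplier $j$,
\[
\frac{d_j}{c_j+d_j}\;\leq\; y_j\;\leq\;\frac{d_j}{c_j}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf{Z}_i$ be the number of customers other than $i$ who choose $j$. It is independent of the choice of $i$, so
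\[
y_j=\sum_{i=1}^m p_j(M_i)\,\expt{\frac{1}{c_j+\mathbf{Z}_i}}.
\]
Each expectation is at most $1/c_j$. By Jensen's inequality it is at least $1/(c_j+\expt{\mathbf{Z}_i})\geq 1/(c_j+d_j)$.
\end{proof}

\subsection{Menu construction and approximation guarantee}

Define the \emph{worth} of a menu profile to be $W=\sum_{j\in\cN}d_j/c_j$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\SetAlgoNoLine
\For{each cutoff $c\in\{c_1,\dots,c_n\}$}{
  Set $K=\{j\in\cN: c_j\leq c\}$, and set $d_j=0$ for all $j\in\cN$.\;
  \For{$i=1,\dots,m$}{
    Set $M_i=\{j\in K: d_j<c_j\}$, and then add $p_j(M_i)$ to $d_j$ for each $j\in M_i$.\;
  }
}
Among the profiles constructed, return one of largest worth.\;
\caption{Cutoff and quota}
\label{alg:menus}
\end{algorithm}
\medskip

\begin{lemma}\label{lem:cutoff}
One of the profiles constructed by Algorithm~\ref{alg:menus} has worth $W\geq\opt/2$.
\end{lemma}

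\begin{proof}
Let $y_j^*$ and $d_j^*$ refer to an optimal profile, and put $z_j=c_jy_j^*\geq 0$. Lemma~\ref{lem:match} gives $z_j\leq d_j^*$, and \eqref{eq:mnl} gives $d_j^*\leq mv_j$. Since also $y_j^*\leq 1$ and $\sum_{j\in\cN} d_j^*\leq m$, we have
\begin{equation}\label{eq:z}
z_j\leq\min\{c_j,\,mv_j\},\qquad
\sum_{j\in\cN}z_j\leq m,\qquad
\sum_{j\in\cN}\frac{z_j}{c_j}=\opt.
\end{equation}
Let $\lambda=\opt/(2m)$ and $K=\{j\in\cN:1/c_j\geq\lambda\}$. By \eqref{eq:z}, $\opt\leq m\max_j (1/c_j)$, so $K$ is nonempty and is one of the sets tried by the algorithm. Consider the profile built from $K$, and let $\theta=d_0/m\in[0,1]$. Only suppliers in $K$ are shown, so $\sum_{j\in K}d_j=(1-\theta)m$.

A supplier $j\in K$ either reaches her quota, so that $d_j\geq c_j$, or appears in every menu, so that $d_j=v_jd_0=\theta mv_j$ by \eqref{eq:mnl}. In both cases, \eqref{eq:z} gives $d_j\geq\theta z_j$. The quantity $1/c_j-\lambda$ is nonnegative on $K$ and negative outside $K$. Hence
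\begin{align*}
W&=\lambda\sum_{j\in K}d_j+\sum_{j\in K}\Big(\frac1{c_j}-\lambda\Big)d_j
\;\geq\;(1-\theta)\lambda m+\theta\sum_{j\in\cN}\Big(\frac1{c_j}-\lambda\Big)z_j\\
&\geq(1-\theta)\lambda m+\theta\,(\opt-\lambda m)\;=\;\frac{\opt}{2},
\end{align*}
where the last line uses \eqref{eq:z} and $\lambda m=\opt/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the profile returned by Algorithm~\ref{alg:menus}. The algorithm increases $d_j$ only while $d_j<c_j$, and by at most $1$ at a time, so $d_j\leq c_j+1\leq 2c_j$. By Lemmas~\ref{lem:match} and~\ref{lem:cutoff},
\[
\sum_{j\in\cN}y_j\;\geq\;\sum_{j\in\cN}\frac{d_j}{c_j+d_j}\;\geq\;\frac{W}{3}\;\geq\;\frac{\opt}{6}.
\]
The algorithm builds at most $mn$ menus, with $O(n)$ arithmetic operations each. Every $d_j$ is a sum of at most $m$ fractions of the form \eqref{eq:mnl}, so for rational input all numbers involved have polynomial length.
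\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

A cutoff on the outside options and a quota on the expected requests are enough to approximate the two-sided sequential assortment problem within a constant factor. The menus they produce are nested, $M_1\supseteq\dots\supseteq M_m$, so each supplier is simply shown to an initial segment of the customers.

Two questions remain. First, we have not tried to optimize the constant, and we do not know the exact worst-case ratio of Algorithm~\ref{alg:menus}. Second, the identity $d_j=v_jd_0$ for a supplier who appears in every menu uses the fact that all customers agree on the scores. It would be interesting to know whether an equally direct rule works when they disagree, a setting covered by the methods of \citet{torrico2020}.

\end{document}
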